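\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Ainf}{{\mathbf A}}
\newcommand{\Btwo}{{\mathbf B}}
\newcommand{\OI}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Common divisors and distinct zeros]
{Common divisors of $f^k-1$ and $g^k-1$ and the number of zeros of $fg$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ailon and Rudnick, if $f$ and $g$ are multiplicatively
independent polynomials then all the polynomials $\gcd(f^k-1,g^k-1)$
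divide a single polynomial $h$. We bound $\deg h$ in terms of the number
$r$ of distinct zeros of $fg$. For monic integer polynomials we prove that
$\deg h\ll r\log 2r$, whatever the degrees and the coefficients. If the
zeros are unramified at $3$, or at any other fixed odd prime, we obtain the
optimal bound $\deg h\ll r$. The proof uses a lift of Frobenius and
Fontaine's period ring. For arbitrary complex polynomials we show that
$\deg h<6r^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f,g\in\C[t]$ be non-constant and multiplicatively independent. Ailon
and Rudnick \cite[Theorem 1]{AR} proved that the polynomials
$$
\gcd(f^k-1,g^k-1),\qquad k\geq 1,
$$
have a nonzero common multiple. We write $h$ for their least common
multiple, and ask how large its degree can be. As in the Mason--Stothers
theorem, we measure the pair by
$$
r=\text{the number of distinct zeros of } fg .
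$$
This is at most $\deg f+\deg g$, and it is unchanged when the
multiplicities of the zeros are increased.

The degree of $h$ can grow linearly with $r$. For even $r$, take
\begin{equation}\label{example}
f=t,\qquad g=1+t+\dots+t^{r-1}.
\end{equation}
If $\zeta\neq1$ and $\zeta^{r-1}=1$ then $g(\zeta)=1$, while if
$\zeta\neq 1$ and $\zeta^{r+1}=1$ then $g(\zeta)=-\zeta^{-1}$. Hence
$\deg h\geq 2r-2$. We expect that faster growth is impossible:

\begin{conj}\label{conj-linear}
There is an absolute constant $c$ such that $\deg h\leq cr$ for all
non-constant multiplicatively independent $f,g\in\C[t]$.
\end{conj}

The uniform bounds in the literature are at best quadratic in the degrees.
Ostafe \cite{O} made the theorem of \cite{AR} uniform by means of the
Beukers--Smyth bound \cite{BS} for torsion points on plane curves. Pakovich
and Shparlinski \cite{PS} bounded the larger set where $|f|=|g|=1$, and
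Orevkov and Pakovich \cite{OP} sharpened their result, showing in particular
that $h$ has at most $2\deg f\deg g$ distinct zeros. Corvaja and Zannier
proved an inequality \cite[Corollary 2.3]{CZ1} which bounds the degree of
the $k$-th gcd by $O((k^2r\deg f\deg g)^{1/3})$. They also showed \cite{CZ2}
that, over a fixed number field, a torsion point on a rational curve of
degree $d$ which is not a torsion coset has order
$O_\epsilon(d^{3/2+\epsilon})$. For curves in abelian varieties, Dolce and
Zucconi \cite{DZ} recently obtained gcd bounds which are polylogarithmic in
the degree, with an unspecified dependence on the genus.

For monic integer polynomials we prove Conjecture~\ref{conj-linear} up to
one logarithm, and under a local condition we remove the logarithm.

\begin{thm}\label{thm-integer}
Let $f,g\in\Z[t]$ be non-constant and multiplicatively independent. Suppose
that one of them is monic, or merely that their leading coefficients are not
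both divisible by $3$. Then
$$
\deg h\leq 243\,r\,(1+\log_3 r).
$$
If moreover $3$ is unramified in the splitting field of $fg$, then
$$
\deg h\leq 243\,r .
$$
\end{thm}

Example \eqref{example} with $3\nmid r$ shows that the second bound is best
possible apart from the constant.

Theorem~\ref{thm-integer} also controls the progressions in the second half
of \cite[Theorem 1]{AR}. The gcd is nontrivial exactly when
$k\in\bigcup d_i\N$, where the $d_i$ are the distinct orders of the torsion
points of the form $(f(s),g(s))$. A point of order $d$ has $\phi(d)$
conjugates over $\Q$, so
$$
\sum_i\phi(d_i)\leq \deg h\ll r\log 2r .
$$
For these curves the exponent $3/2$ of \cite{CZ2} is thus replaced by $1$.

The prime $3$ plays no special role. Let $\F$ be an algebraic closure of
$\F_p$, let $W$ be its ring of Witt vectors, and let $K=W[1/p]$ be the
completion of the maximal unramified extension of $\Q_p$. We call an odd
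prime $p$ \emph{admissible} for $f,g\in\C[t]$ if the field generated by the
coefficients can be embedded in $K$ so that $f,g\in W[t]$ and at least one
of the two leading coefficients is a unit. By a theorem of Cassels \cite{Ca},
every pair has admissible primes. If $f$ and $g$ have coefficients in the
ring of integers of a number field and one of them is monic, then any odd
prime not dividing the discriminant of the field is admissible.

\begin{thm}\label{thm-padic}
Let $f,g\in\C[t]$ be non-constant and multiplicatively independent, and let
$p$ be an admissible prime. Fix an embedding as above, and let $e$ be the
largest degree over $K$ of a zero of $fg$. Then
$$
\deg h\leq 9p^3\,r\,(1+\log_p e).
$$
If $f$ and $g$ have nonzero reductions modulo $p$ whose logarithmic
derivatives are linearly independent over $\F_p$, then $\deg h\leq 9p^3r$.
\end{thm}

Since $e\leq r$, and $e=1$ in the unramified case,
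Theorem~\ref{thm-integer} is the case $p=3$. We also get $\deg h\ll_m r$
for monic integer polynomials whose irreducible factors have degree at most
$m$. Note that the first bound of Theorem~\ref{thm-padic} allows the zeros
of $fg$ to collide modulo $p$ in any way, and allows the reductions of $f$
and $g$ to be inseparable or multiplicatively dependent.

With no hypothesis on the coefficients, we can still replace the degrees by
$r$ in the quadratic bounds of \cite{PS,OP}:

\begin{thm}\label{thm-complex}
Let $f,g\in\C[t]$ be non-constant, and suppose that $f^a/g^b$ is
non-constant for all $a,b\geq1$. Then there is a nonzero polynomial $H$ of
degree less than $6r^2$ such that
$$
\gcd(f^k-\alpha,\,g^l-\beta)\mid H
$$
for all $k,l\geq1$ and all $\alpha,\beta\in\C$ of modulus one. Moreover
$\deg h<6r^2$ for every multiplicatively independent pair.
\end{thm}

The exponent $2$ is optimal for $H$: by \cite[\S2.5]{OP} there are
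polynomials of degree $n$ with $|f|=|g|=1$ at exactly $n^2+n$ points.
Conjecture~\ref{conj-linear} itself remains open, because we cannot remove
from Theorem~\ref{thm-padic} the dependence on $p$ or, in general, the term
$\log_pe$. Our results do not address the conjecture of \cite{AR} on
$\gcd(a^k-1,b^k-1)$ for integers $a,b$.

The proof of Theorem~\ref{thm-padic} starts from the method of Raynaud
\cite{R} and Buium \cite{B}, in which a lift of Frobenius yields a nonzero
function modulo $p$ vanishing at the unramified torsion points. Ramified
points are usually treated separately, following Coleman \cite{Co}. We treat
all points together by differentiating in Fontaine's ring \cite{F2}. This
is a form of his integration on the multiplicative group \cite{F1}; tilting
has also been applied to Manin--Mumford problems by Xie \cite{X}. The outcome
is that the zeros of $h$ lie in few residue discs and stay away from their
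boundaries, so that a Newton polygon counts them. The proof of
Theorem~\ref{thm-complex} applies Khovanskii's version of Rolle's theorem
\cite{Kh}.

\section{Logarithmic derivatives}\label{sec:log}

Let $P$ be a squarefree polynomial with the same zeros as $fg$, and write
$$
f'/f=A/P,\qquad g'/g=B/P,\qquad \deg A=\deg B=r-1 .
$$
If $P(s)\neq0$ and $f(s)^k=\alpha$, then
\begin{equation}\label{mult}
\ord_s(f^k-\alpha)=1+\ord_sA .
\end{equation}
Let $S$ be the set of $s$ for which $f(s)$ and $g(s)$ are both roots of
unity. This is the set of zeros of $h$, and \eqref{mult} gives
\begin{equation}\label{h and S}
\deg h\leq \#S+r-1 .
\end{equation}
If $A$ and $B$ are proportional, a comparison of residues shows that some
$f^a/g^b$ with $a,b\geq1$ is constant. By multiplicative independence the
constant is not a root of unity, so $S$ is empty and $h=1$. From now on we
assume that $A$ and $B$ are linearly independent.

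In the rest of this section and in the next, $p$ is an admissible prime. We
regard $f,g$ as elements of $W[t]$ and $S$ as a subset of $\overline K$,
which does not change $\deg h$. The valuation $v$ is normalized by $v(p)=1$.
Reduction modulo $p$ is denoted by a bar, and Teichm\"uller lifts by square
brackets. The degree of a rational function is its number of poles on
$\PP^1$, counted with multiplicity.

We may assume that $S$ is not empty. Since one of the leading coefficients
is a unit, every $s\in S$ is integral, and its residue lies in
$$
U=\{a\in\F:\ \bar f(a)\bar g(a)\neq0\}.
$$
In particular $\bar f\bar g\neq0$. After translating $t$ by an element of
$W$ we may assume that $0\in U$. We take $P\in W[t]$ with $\bar P\neq0$.

Let $R$ be the $p$-adic completion of $W[t,1/fg]$, so that $R/pR$ is the ring
of regular functions on $U$. Let $a_1,\dots,a_I\in W$ be lifts of the distinct
zeros of $\bar f\bar g$. Each element of $R$ has a unique partial fraction
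expansion
\begin{equation}\label{expansion}
\sum_{j\geq0}c_{\infty,j}\,t^j+\sum_{i=1}^I\sum_{j\geq1}c_{i,j}\,(t-a_i)^{-j},
\end{equation}
with coefficients in $W$ tending to zero. Let $\Phi$ be the endomorphism of
$R$ which is the Frobenius on $W$ and sends $t$ to $t^p$. It reduces to the
$p$-th power map. For $u\in R^*$ we consider two logarithmic derivatives,
$$
\omega(u)=\frac{u'}{u},\qquad \psi(u)=\frac1p\log\frac{\Phi(u)}{u^p}.
$$
Both are homomorphisms $R^*\to R$. We have
\begin{equation}\label{psi}
\psi(u)\equiv\frac{\Phi(u)-u^p}{p\,u^p}\pmod p,\qquad
\psi(u)'=t^{p-1}\Phi(\omega(u))-\omega(u).
\end{equation}

Let $\Gamma$ be the group of those $u\in R^*$ which have a positive power in
the group generated by $f$ and $g$. Then $u(s)$ is a root of unity for all
$u\in\Gamma$ and $s\in S$. Put
$$
V=\Q_p\,\omega(f)+\Q_p\,\omega(g).
$$
This is a plane over $\Q_p$. The intersection $V\cap R$ is the unit ball of a
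norm on $V$, hence a $\Z_p$-lattice, and it contains $\omega(\Gamma)$. Its
elements have the form $Q/P$ with $Q\in W[t]$ and $\deg Q<r$.

Our first step is to replace $f$ and $g$ by a pair that does not degenerate
modulo $p^2$.

\begin{prop}\label{prop-units}
There are $u_1,u_2\in\Gamma$ such that $\omega(u_1),\omega(u_2)$ form a basis
of $V$ and $\bar\psi(u_1),\bar\psi(u_2)$ are linearly independent over
$\F_p$. If $\bar\omega(f),\bar\omega(g)$ are linearly independent over
$\F_p$, we may take $u_1=f$ and $u_2=g$.
\end{prop}

\begin{proof}
Suppose that $u\in R^*$ and $\bar\psi(u)=0$. By \eqref{psi},
$(t\bar\omega(u))^p=t\bar\omega(u)$. Thus $t\bar\omega(u)$ is constant, and
as $0\in U$ we get $\bar\omega(u)=0$. This proves the last assertion. It also
shows that $\bar u$ is a $p$-th power, so $u=w^p(1+pb)$ with $w\in R^*$ and
$b\in R$. Now $0=\bar\psi(u)=\bar b^{\,p}$, so $b\in pR$. Since $p$ is odd,
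all elements of $1+p^2R$ are $p$-th powers. Hence $u$ is a $p$-th power in
$R^*$.

Choose $u_1,u_2\in\Gamma$ so that the index of
$\Z_p\omega(u_1)+\Z_p\omega(u_2)$ in $V\cap R$ is finite and as small as
possible. If $\bar\psi(u_1)$ and $\bar\psi(u_2)$ were dependent, then after
interchanging them if necessary we would have $\bar\psi(u_1^nu_2)=0$ for
some integer $n$. Then $u_1^nu_2=w^p$ with $w\in\Gamma$, and the pair
$u_1,w$ would give a smaller index.
\end{proof}

There is no bound in terms of $r$ for the number of $p$-th roots extracted
in this process. Nevertheless the degree of $\bar\psi(u)$ stays under
control.

\begin{prop}\label{prop-degree}
For every $u\in\Gamma$,
$$
\deg\bar\psi(u)\leq 2(p+1)\,r\,(2+\log_pe).
$$
For $u=f$ and $u=g$ we have $\deg\bar\psi(u)\leq pr$.
\end{prop}

\begin{proof}
By \eqref{psi}, $\psi(u)'$ is a linear combination of the logarithmic
derivatives of the polynomials $f,g,\Phi(f),\Phi(g)$. So it is a rational
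function over $K$ of the form
$$
\psi(u)'=\sum_\beta\frac{m_\beta}{t-\beta},
$$
where $\beta$ runs over the distinct zeros of $P\,\Phi(P)$. There are at most
$(p+1)r$ of these, and each has degree at most $pe$ over $K$.

Each $\beta$ either has the same residue as some $a_i$, or has negative
valuation. We say accordingly that $\beta$ is of class $i$ or of class
$\infty$, and put $z_\beta=\beta-a_i$ or $z_\beta=1/\beta$. Let $c_{i,j}$ be
the coefficients of $\psi(u)$ in \eqref{expansion}. Expanding each
$1/(t-\beta)$ as a geometric series, we find for every class $i$, including
$\infty$, that
$$
b_j:=\sum_{\beta\text{ of class }i}m_\beta z_\beta^{\,j}=-j\,c_{i,j}\in W
\qquad(j\geq1).
$$

Fix a nonempty class $i$. Let $n$ be its number of elements and $E$ the
largest of their degrees over $K$. The class is stable under conjugation
over $K$, so $E\leq\min(n,pe)$. Since $v(z_\beta)>0$, we have
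$v(z_\beta)\geq1/E$. For $j>n$ there is a recurrence
$b_j=\sum_{l=1}^n\pm\sigma_l\,b_{j-l}$, where $\sigma_l$ is the $l$-th
elementary symmetric function of the $z_\beta$, and $v(\sigma_l)\geq l/E$.
By induction,
$$
v(b_j)\geq (j-n)/E\qquad(j\geq1).
$$
If $c_{i,j}$ is a unit then $v(b_j)=v(j)\leq\log_pj$. Using
$\log_py\leq y/2$ with $y=j/E$, we obtain
$$
j\leq n+E\log_pj\leq n+E\log_pE+j/2 ,
$$
and so $j\leq 2n(2+\log_pe)$. This bounds the order of the pole of
$\bar\psi(u)$ at the point corresponding to the class. Summing over the
classes gives the first assertion.

For the second, factor $f$ and $g$ into units of $W$ and primitive
irreducible polynomials $P_i\in W[t]$. The first formula in \eqref{psi} gives
$\deg\bar\psi(P_i)\leq p\deg P_i$, and the degrees of the distinct $P_i$ add
up to $r$.
\end{proof}

Fix $u_1,u_2$ as in Proposition~\ref{prop-units}. Write
$\bar\psi_i=\bar\psi(u_i)$, and let $D$ be the larger of their degrees. Put
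$\eta_i=p^{-m}\omega(u_i)$, with $m$ chosen so that $\eta_1,\eta_2$ lie in
$R$ and are not both in $pR$. Define
$$
\Xi_1=\bar\psi_1\bar\eta_2^{\,p}-\bar\psi_2\bar\eta_1^{\,p},\qquad
\Xi_2=\bar\psi_1\bar\eta_2^{\,p^2}-\bar\psi_2\bar\eta_1^{\,p^2}.
$$
These are not both zero. Otherwise the ratios
$(\bar\eta_1^{\,p}:\bar\eta_2^{\,p})$ and
$(\bar\eta_1^{\,p^2}:\bar\eta_2^{\,p^2})$ would both equal
$(\bar\psi_1:\bar\psi_2)$, which would then lie in $\PP^1(\F_p)$, contrary to
Proposition~\ref{prop-units}. Let $\Xi=\Xi_1$ if $\Xi_1\neq0$, and
$\Xi=\Xi_2$ otherwise. On multiplying by $\bar P^{p}$ or $\bar P^{p^2}$
respectively and counting poles, we see that $\Xi$ has at most $2D+p^2r$
zeros in $U$, counted with multiplicity.

The image of $V\cap R$ in $R/pR$ is a plane over $\F_p$. Let $\GG$ consist of
$\Xi$ together with one nonzero element from each of the $p+1$ lines of this
plane. For $a\in U$ put
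$$
N_a=\max_{G\in\GG}\ \ord_aG .
$$
Then
\begin{equation}\label{sum N}
\sum_{a\in U}N_a\leq 2D+(p^2+p+1)\,r .
\end{equation}

\section{Fontaine's ring}\label{sec:Fontaine}

We will use the following standard facts, for which see \cite[\S1]{F2}. Let
$\C_p$ be the completion of $\overline K$ and $\OI$ its valuation ring. The
inverse limit $\OI^\flat$ of $\OI/p\OI$ under the $p$-th power map is a
perfect valuation ring containing $\F$. There is a multiplicative surjection
$x\mapsto x^\sharp$ from $\OI^\flat$ to $\OI$, which is additive modulo $p$
and satisfies $a^\sharp=[a]$ for $a\in\F$. The valuation of $\OI^\flat$ is
$v(x)=v(x^\sharp)$. The solutions of $x^\sharp=1$ are the powers
$\varepsilon^c$, $c\in\Z_p$, of an element $\varepsilon$ with
$v(\varepsilon-1)=p/(p-1)$.

Let $\Ainf$ be the ring of Witt vectors of $\OI^\flat$. It is a $p$-adically
complete domain with $\Ainf/p\Ainf=\OI^\flat$, and we denote its Frobenius
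also by $\Phi$. There is a surjective homomorphism of $W$-algebras
$\theta:\Ainf\to\OI$ with $\theta([x])=x^\sharp$. Its kernel is generated by
$$
\xi=p-[\varpi],\qquad\text{where }\varpi^\sharp=p .
$$
For $b\in\Ainf$ we have $\theta(b)\equiv\bar b^{\,\sharp}\pmod p$, and so
\begin{equation}\label{compare}
\min\big(v(\theta(b)),1\big)=\min\big(v(\bar b),1\big).
\end{equation}
The ring $\Btwo=\Ainf[1/p]/(\xi^2)$ is a local $K$-algebra with residue
field $\C_p$. Its maximal ideal has square zero and is a line over $\C_p$
with basis $\xi$.

Write $[\varepsilon]=1+\xi T$ with $T\in\Ainf$, and put $\tau=\theta(T)$.
Reducing modulo $p$ gives $\varepsilon-1=-\varpi\bar T$, so by
\eqref{compare}
$$
v(\tau)=\frac1{p-1}.
$$
The map $c\mapsto\theta\big(([\varepsilon^c]-1)/\xi\big)$ is a group
homomorphism $\Z_p\to\OI$, and any such homomorphism is $\Z_p$-linear. Hence
\begin{equation}\label{period}
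[\varepsilon^c]=1+c\tau\xi\quad\text{in }\Btwo\qquad(c\in\Z_p).
\end{equation}

We can now locate the points of $S$, however ramified they may be.

\begin{prop}\label{prop-depth}
Let $s\in S$ have residue $a\in U$. Then $N_a\geq1$ and
$$
v(s-[a])\geq\frac1{2N_a}.
$$
\end{prop}

\begin{proof}
Choose $x\in\OI^\flat$ with $x^\sharp=s$. The residue of $x$ is $a$, so
substituting $t=[x]$ defines a homomorphism $R\to\Ainf$. It commutes with
$\Phi$, and its composite with $\theta$ is evaluation at $s$. It suffices to
show that
\begin{equation}\label{goal}
v(G(x))\geq1/2\quad\text{for some }G\in\GG .
\end{equation}
Indeed, $G(x)$ is a unit times $(x-a)^{\ord_aG}$. So \eqref{goal} gives
$N_a\geq1$ and $v(x-a)\geq1/(2N_a)$, and we conclude by applying
\eqref{compare} to $[x]-[a]$.

By Hensel's lemma, $s$ lifts to a root $\tilde s\in\Btwo$ of its minimal
polynomial over $K$. Define $\delta\in\C_p$ by $[x]=\tilde s+\delta\xi$. Given
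$u\in\Gamma$, choose $w\in\OI^\flat$ with $w^\sharp=u(s)$, and define
$Y\in\Ainf$ by
$$
u([x])=[w]\,(1+\xi Y).
$$
We claim that $Y$ is related to both logarithmic derivatives of $u$:
\begin{align}
\theta(Y)&\in\delta\cdot\omega(u)(s)+\Q_p\,\tau, \label{first}\\
\bar\psi(u)(x)&\equiv\bar Y^p+\varpi\bar Y\pmod{\varpi^2}. \label{second}
\end{align}

To prove \eqref{first}, choose $q\geq1$ so that $F=u^q$ lies in the group
generated by $f$ and $g$ and satisfies $F(s)=1$. The minimal polynomial of
$s$ divides the numerator of $F-1$, so $F(\tilde s)=1$. By Taylor's formula,
$$
F([x])=1+\delta F'(s)\,\xi=1+q\,\delta\,\omega(u)(s)\,\xi
\quad\text{in }\Btwo .
$$
On the other hand $w^q=\varepsilon^c$ for some $c\in\Z_p$, and
\eqref{period} gives
$$
F([x])=[\varepsilon^c](1+\xi Y)^q=1+\big(c\tau+q\,\theta(Y)\big)\xi
\quad\text{in }\Btwo .
$$
Comparing the two expressions proves \eqref{first}.

For \eqref{second}, note that the formula defining $\psi$ makes sense on
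$\Ainf^*$, and that $\psi([w])=0$. Thus $\bar\psi(u)(x)=\bar\psi(1+\xi Y)$.
If a unit $b$ is congruent to $[b_0]+p[b_1]$ modulo $p^2$, then
$\bar\psi(b)=(b_1/b_0)^p$. Writing $Y\equiv[\bar Y]+p[y]\pmod{p^2}$, we have
$$
1+\xi Y\equiv1-[\varpi\bar Y]+p\,[\bar Y-\varpi y]\pmod{p^2}.
$$
By the addition law for Witt vectors, $1-[z]\equiv[1-z]+p[z_1]\pmod{p^2}$,
where $z_1^p$ is the value at $z$ of the integer polynomial
$(1-X^p-(1-X)^p)/p$. In particular $z_1^p\equiv z\pmod{z^2}$. So for
$b=1+\xi Y$ we have $b_0^p\equiv1$ and $b_1^p\equiv\bar Y^p+\varpi\bar Y$
modulo $\varpi^2$. This proves \eqref{second}.

Let $Y_1,Y_2$ be the elements attached to $u_1,u_2$. We eliminate $\delta$ by
forming
$$
Z=Y_1\,\eta_2([x])-Y_2\,\eta_1([x])\in\Ainf .
$$
By \eqref{first}, there is $\nu\in V$ with
$$
\theta(Z)=\tau\,\nu(s).
$$

Suppose first that $\nu\notin R$. Then $\nu=p^{-j}\nu_0$ with $j\geq1$,
$\nu_0\in V\cap R$ and $\bar\nu_0\neq0$. Since $\theta(Z)$ is integral,
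$$
v(\nu_0(s))\geq1-\frac1{p-1}\geq\frac12 .
$$
A nonzero multiple of $\bar\nu_0$ belongs to $\GG$, so \eqref{goal} follows
from \eqref{compare}.

Suppose now that $\nu\in R$. Then $v(\bar Z)\geq1/(p-1)$, again by
\eqref{compare}. Put $Z_1=\bar Y_1\bar\eta_2(x)^p-\bar Y_2\bar\eta_1(x)^p$.
From \eqref{second} we get
$$
\Xi_1(x)\equiv\bar Z^p+\varpi Z_1\pmod{\varpi^2},\qquad
\Xi_2(x)\equiv Z_1^p\pmod\varpi .
$$
The first congruence gives $v(\Xi_1(x))\geq1$. If $\Xi_1=0$, it gives
$v(\varpi Z_1)\geq p/(p-1)$, that is $v(Z_1)\geq1/(p-1)$, and then the second
gives $v(\Xi_2(x))\geq1$. In either case \eqref{goal} holds with $G=\Xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-padic}}
Fix $a\in U$ with $N_a\geq1$, and let $S_a$ be the set of points of $S$ with
residue $a$. Put $n_a=\ord_a\bar\psi_1$, which is finite because
$\bar\psi_1\neq0$. We will show that
\begin{equation}\label{disc}
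\#S_a\leq\tfrac32\,(pN_a+n_a).
\end{equation}

Expand the elements of $R$ as power series in $X=t-[a]$, and let
$$
\ell=\log\big(u_1/[\bar u_1(a)]\big)\in K[[X]].
$$
This series converges for $v(X)>0$. It vanishes on $S_a$, since the logarithm
of a root of unity is zero. It satisfies
\begin{equation}\label{functional}
\psi(u_1)=p^{-1}\Phi(\ell)-\ell ,
\end{equation}
and in particular it is not identically zero.

For $\rho>0$ write $v_\rho(\sum c_jX^j)=\min_j(v(c_j)+j\rho)$, and put
$\lambda(\rho)=v_\rho(\ell)$. This is a nondecreasing function of $\rho$. We
have $\Phi(X)=(X+[a])^p-[a]^p\in X^p+pXW[X]$, and for $\rho\leq1/p$ the term
$X^p$ strictly dominates. Hence $v_\rho(\Phi(\ell))=\lambda(p\rho)$ for
$\rho\leq 1/p$. Also
$$
0\leq v_\rho(\psi(u_1))\leq n_a\rho .
$$

Take $\rho=1/(pN_a)$. Applying $v_\rho$ and $v_{\rho/p}$ to
\eqref{functional}, we find respectively
$$
\lambda(\rho)-1\leq n_a\rho,\qquad
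\lambda(\rho/p)\geq\min\big(0,\lambda(\rho)-1\big).
$$
Together these give
$$
\lambda(\rho)-\lambda(\rho/p)\leq\max\big(\lambda(\rho),1\big)\leq1+n_a\rho .
$$
Let $M$ be the number of zeros of $\ell$ with $v(X)\geq\rho$, counted with
multiplicity. By the theory of the Newton polygon, the minimum defining
$\lambda(\rho)$ is attained at $j=M$. Therefore
$\lambda(\rho)-\lambda(\rho/p)\geq M(\rho-\rho/p)$, and
$$
M\leq\frac p{p-1}\Big(\frac1\rho+n_a\Big)\leq\tfrac32\,(pN_a+n_a).
$$
By Proposition~\ref{prop-depth}, all of $S_a$ lies in the disc
$v(X)\geq\rho$. This proves \eqref{disc}.

The same proposition shows that residues with $N_a=0$ contribute nothing to
$S$. Summing \eqref{disc}, and using \eqref{sum N} and $\sum n_a\leq D$, we
obtain
$$
\#S\leq\tfrac32\big((2p+1)D+(p^3+p^2+p)\,r\big).
$$
By Proposition~\ref{prop-degree}, $D\leq2(p+1)r(2+L)$ with $L=\log_pe$. Under
the additional hypothesis of the theorem we take $u_1=f$ and $u_2=g$, and
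then this holds with $L=0$. In view of \eqref{h and S},
$$
\frac{\deg h}{r}\leq 3(2p+1)(p+1)(2+L)+\tfrac32(p^3+p^2+p)+1 .
$$
For $p\geq3$ the right side is at most $9p^3(1+L)$. \qed

Note that the logarithm enters only through the division by $j$ in the proof
of Proposition~\ref{prop-degree}. A bound $\deg\bar\psi(u)\ll_p r$ there
would give Conjecture~\ref{conj-linear} for all monic integer polynomials.

\section{Proof of theorem \ref{thm-complex}}

We return to complex polynomials. The last assertion of the theorem follows
from the first, since $h=1$ when some $f^a/g^b$ is constant. So we assume, as
in section~\ref{sec:log}, that $A$ and $B$ are linearly independent. Let
$$
E=\{z\in\C:\ |f(z)|=|g(z)|=1\}.
$$

We use the following result of \cite[\S2.4]{OP}: if two non-constant
polynomials both have modulus one at infinitely many common points, then they
are constant multiples of powers of a single polynomial. Applied to $f$ and
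$g/c$ with $c>0$, it shows that $E$ is finite and that $|g|$ is not constant
on any arc on which $|f|=1$. By \eqref{mult} we may take
$$
H=\prod_{z\in E}(t-z)^{1+\ord_zA},\qquad \deg H\leq\#E+r-1 .
$$

To apply Rolle's theorem we need a supply of arcs. Let $F$ be a non-constant
rational function, and let $\Lambda$ be the preimage under $F$ of a circle on
the Riemann sphere. Let $e_y$ be the local degree of $F$ at $y$, and put
$b=\sum_{y\in\Lambda}(e_y-1)$. Given finite sets $Z\subset\Lambda$ and
$Y\subset\PP^1(\C)$, there are at least
\begin{equation}\label{arcs}
\#Z-\#Y-2b
\end{equation}
disjoint open arcs in $\Lambda$ which avoid $Y$ and the critical points of
$F$, and whose ends, possibly equal, lie in $Z$. To see this, orient the
circle, and view $\Lambda$ as an oriented graph whose vertices are its
critical points and its points in $Z\cup Y$. A vertex $y$ has $e_y$ incoming
and $e_y$ outgoing edges. At least $\#Z$ edges start in $Z$, and at most
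$\#Y+2b$ edges end outside $Z$.

Put $\gamma=B/A$, a non-constant function of degree at most $r-1$, so that
$d\log g=\gamma\,d\log f$. First apply \eqref{arcs} to $F=f$ and the unit
circle, with $Z=E$ and $Y$ empty. Here $b\leq r-1$. On each arc there is a
point where the derivative of $|g|^2$ along the arc vanishes. At such a
point $d\log f$ is nonzero and purely imaginary along the arc, so either
$\gamma$ is real, or $g=0$ and $\gamma=\infty$. We obtain a finite set $E'$,
on which $|f|=1$ and $\gamma\in\R\cup\{\infty\}$, with
$$
\#E'\geq\#E-2(r-1).
$$

Next apply \eqref{arcs} to $F=\gamma$ and the circle $\R\cup\{\infty\}$, with
$Z=E'$ and with $Y$ consisting of $\infty$ and the zeros of $f$. Now
$b\leq2r-4$ by the Riemann--Hurwitz formula, so the number $n$ of arcs
satisfies
$$
n\geq\#E'-(r+1)-2(2r-4)\geq\#E-7r+9 .
$$
On each of these arcs $\log|f|$ is real analytic and tends to zero at both
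ends. It is not identically zero there: otherwise
$d\log|g|=\gamma\,d\log|f|$ would vanish too, and $|g|$ would be constant on
an arc where $|f|=1$. Put
$$
\kappa=\frac{f'/f}{\gamma'}=\frac{A^3}{P\,(AB'-A'B)},\qquad
\deg\kappa\leq3r-3 .
$$
On the arc, $\kappa$ is finite and vanishes at any pole of $\gamma$, and away
from these poles $d\log|f|=\re(\kappa)\,d\gamma$. By Rolle's theorem the arc
contains a point $z_0$ at which $\re\kappa$ vanishes, while $\re\kappa$ does
not vanish identically on the arc near $z_0$.

Let $\gamma^*$ and $\kappa^*$ be obtained from $\gamma$ and $\kappa$ by
conjugating the coefficients, and consider the curves
$$
\gamma(z)=\gamma^*(w),\qquad \kappa(z)=-\kappa^*(w)
$$
in $\PP^1\times\PP^1$. Both pass through $(z_0,\overline{z_0})$, where the
bar now denotes complex conjugation. The first is smooth there and contains
$(z,\overline z)$ for all $z$ on the arc, so its branch at this point does
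not lie in the second. Thus each arc provides a different isolated
intersection point. By B\'ezout's theorem on $\PP^1\times\PP^1$, applied
after removing any common components,
$$
n\leq2\deg\gamma\,\deg\kappa\leq6(r-1)^2 .
$$
It follows that
$$
\deg H\leq6(r-1)^2+(7r-9)+(r-1)=6r^2-4r-4<6r^2 ,
$$
as required. \qed

\end{document}
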